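\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title{Absence of Lavrentiev's gap for convex polynomial\\ and smooth anisotropic multi-phase functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
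We prove that the scalar functional
\[
u\mapsto\int_\Omega f(x,\nabla u)\dd x
\]
has no Lavrentiev gap whenever $f$ is a non-negative convex polynomial in the gradient with smooth coefficients. Neither coercivity nor a bound on the degree is needed. More generally, we treat convex integrands that are finite sums of homogeneous terms, which may be anisotropic, non-convex and sign-changing. If the term of degree $q$ is of class $C^{k,\alpha}$ in $x$, there is no gap between $W^{1,p}$ and $C^\infty$ in the optimal range $q\le p+(k+\alpha)\max\big(1,\frac{p-1}{N-1}\big)$. The proof rests on a Jensen-type inequality that holds for gradients, although it fails for general vector fields.
\end{abstract}

\section{Introduction and main results}

We consider variational integrals
\begin{equation}\label{eq:F}
\cF[u]:=\int_\Omega f(x,\nabla u)\dd x ,
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain. Unless stated otherwise, $f$ is non-negative, measurable in $x$, convex in the second variable, and defined for all $x$ in an open set $U\Supset\Omega$.

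Borowski~\cite{Bor} discovered that for the double phase integrand $|\xi|^p+a(x)|\xi|^q$, each additional derivative of the weight $a$ enlarges the range of exponents free of Lavrentiev's gap. He observed that none of the known general criteria explains this, and proposed improving them. We show that the phenomenon does not depend on the presence of a weight or on isotropy. It holds for convex integrands with finitely many homogeneous phases, in the optimal range of exponents (Theorem~\ref{thm:main}). In particular, convex polynomial Lagrangians of the form~\eqref{eq:F} never exhibit the gap (Corollary~\ref{cor:poly}).

\medskip\noindent\textbf{Lavrentiev's phenomenon.}
Let $1\le p<\infty$. We say that $\cF$ has \emph{no gap in $W^{1,p}$} if
\begin{equation}\label{eq:nogap}
\inf_{u\in u_0+W^{1,p}_0(\Omega)}\cF[u]=\inf_{u\in u_0+C_c^\infty(\Omega)}\cF[u]
\quad\text{for all }u_0\in W^{1,p}(\Omega)\text{ with }\cF[u_0]<\infty .
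\end{equation}
If $f\ge|\xi|^p$, the left-hand side equals the infimum over $u_0+W^{1,1}_0(\Omega)$. We do not assume such a lower bound.

The phenomenon goes back to~\cite{Lav}, and its best known examples are of two kinds. Those of Mani\`a~\cite{Man} and Ball and Mizel~\cite{BM} are polynomial, but they depend on $u$ itself. Those of Zhikov~\cite{Zh} and their descendants~\cite{ELM,BDS} have the form~\eqref{eq:F}, but only limited smoothness in $x$. It is natural to ask whether an integrand that is convex in the gradient, polynomial, and independent of $u$ can have a gap. We show that it cannot.

\medskip\noindent\textbf{General functionals and prior results.}
The general criteria for~\eqref{eq:nogap} are balance conditions, see~\cite{ELM,BGS,Ha,KRS,BBCLM}. They require $f(x,\xi)$ to be controlled by the infimum of $f(\cdot,\xi)$ over a small ball, or by the convex minorant of this infimum, for $\xi$ in a range determined by the radius. Such conditions measure how fast a coefficient decays near its zeros~\cite{BCDM}. They cannot profit from smoothness beyond $C^{1,1}$, since they fail for $|\xi|^p+x_1^2|\xi|^q$ when $q$ is large.

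For the double phase integrand with $a\in C^{k,\alpha}$, the gap is excluded in~\cite{Bor} when $q\le p+(k+\alpha)\max(1,p/N)$. The proof factors $a$ into a decaying weight and a Muckenhoupt weight. A related Muckenhoupt theory is developed in~\cite{ADKO}. For isotropic integrands that are H\"older continuous in $x$, H\"ast\"o and Ok~\cite{HO} recently replaced $p/N$ by the optimal factor $\frac{p-1}{N-1}$. To our knowledge, the published uses of higher smoothness all concern scalar weights multiplying powers of $|\xi|$.

\medskip\noindent\textbf{Main result.}
Throughout the paper we write
\[
\vk:=\max\Big(1,\frac{p-1}{N-1}\Big).
\]

\begin{theorem}[Absence of Lavrentiev's phenomenon]\label{thm:main}
Let $f:U\times\R^N\to[0,\infty)$ be convex in $\xi$ and of the form
\[
f(x,\xi)=f(x,0)+\sum_{j=1}^m f_j(x,\xi),
\]
where $f_j(x,\cdot)$ is positively homogeneous of degree $q_j$, even or odd, and $C^1$ away from the origin, and $1\le q_1<\dots<q_m$. Let $f(x,0)$ and $\nabla_\xi f_j(x,\xi)$ be bounded for $x\in U$, $|\xi|=1$. Let $p\ge1$, and suppose that for each $j$ with $q_j>p$ there are $k_j\in\N$ and $\alpha_j\in(0,1]$ such that $\sup_{|\xi|=1}\|\nabla_\xi f_j(\cdot,\xi)\|_{C^{k_j,\alpha_j}(U)}<\infty$ and
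\begin{equation}\label{eq:range}
q_j\le p+(k_j+\alpha_j)\,\vk .
\end{equation}
Then $\cF$ has no gap in $W^{1,p}$.
\end{theorem}

Only the sum $f$ has to be convex and non-negative. The terms $f_j$ may degenerate in directions that vary with $x$. Taking $p=1$ and grouping monomials by degree gives the following.

\begin{corollary}[No gap for convex polynomials]\label{cor:poly}
Let $f(x,\xi)=\sum_{|\beta|\le m}c_\beta(x)\xi^\beta$ be non-negative and convex in $\xi$ for $x\in U$. Suppose that all $c_\beta$ are bounded and that $c_\beta\in C^{|\beta|-2,1}(U)$ for $|\beta|\ge2$. Then $\cF$ has no gap in $W^{1,1}$. In particular, this holds whenever the coefficients are smooth in $U$.
\end{corollary}

A convex form need not be a sum of squares~\cite{Bl}. Thus the integrands in Corollary~\ref{cor:poly} cannot in general be written as sums of weighted even powers of directional derivatives.

\medskip\noindent\textbf{Sharpness of Theorem~\ref{thm:main}.}
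For $p>1$ the range~\eqref{eq:range} cannot be enlarged. Indeed, by~\cite[Theorem~34]{BDS}, if $q>p+(k+\alpha)\vk$, then some double phase functional with a $C^{k,\alpha}$ weight has a gap. The structure of $f$ matters as well. Corollary~\ref{cor:poly} does not extend to polynomials that depend on $u$, as Mani\`a's example shows on an interval. It also fails if convexity is dropped, or if the polynomial in $\xi$ is replaced by a general convex function of polynomial growth. Elementary examples are given in Section~\ref{sec:examples}.

\medskip\noindent\textbf{A general condition and a Jensen inequality for gradients.}
Theorem~\ref{thm:main} follows from a criterion in which homogeneity plays no role. We formulate it for maps with values in $\R^d$, so that $\xi\in\R^{d\times N}=\R^n$, $n=dN$. Put
\[
H(x,\xi):=1+|\xi|^p+f(x,\xi).
\]
We assume that $f=f_0+f_1+\dots+f_m$ and that, for some $L\ge1$ and all $x\in U$, $\xi\in\R^n$, the following hold.
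\begin{itemize}
\item[(H1)] $f(x,0)\le L$ and $f(x,\pm2\xi)\le L\,H(x,\xi)$.
\item[(H2)] The function $f_0(x,\cdot)$ is locally Lipschitz, and $|\nabla_\xi f_0(x,\xi)|\le L(1+|\xi|)^{p-1}$ wherever the gradient exists. For $j\ge1$ we have $f_j(x,\cdot)\in C^1(\R^n)$, $f_j(x,0)=0$, and
\[
\|\nabla_\xi f_j(\cdot,\xi)\|_{C^{k_j,\alpha_j}(U)}\le L(1+|\xi|)^{q_j-1}
\]
for some $k_j\in\N$, $\alpha_j\in(0,1]$ and $q_j\ge p$.
\item[(H3)] For each $j\ge1$ there is $r_j>k_j+1$ such that
\[
|f_j(x,\tau\xi)|\le L\big(1+|\tau\xi|^p+\tau^{r_j}H(x,\xi)\big)\qquad\text{for all }\tau\in(0,1].
\]
\end{itemize}
Conditions (H1) and (H3) are imposed at each point $x$ separately. The only hypothesis relating different points is the smoothness in (H2). Roughly, (H3) says that we may use $k$ derivatives of a phase if it grows along rays faster than $|\xi|^{k+1}$.

\begin{theorem}\label{thm:general}
Let $d=1$. If $f$ satisfies {\rm(H1)--(H3)} and~\eqref{eq:range} holds for all $j\ge1$, then $\cF$ has no gap in $W^{1,p}$.
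\end{theorem}

The core of the paper is the following estimate.

\begin{theorem}[Jensen inequality for gradients]\label{thm:jensen}
Let $f$ satisfy {\rm(H1)--(H3)}, let $\gamma\in[0,1)$, and assume that
\begin{equation}\label{eq:gamma}
(1-\gamma)(q_j-p)\le k_j+\alpha_j\qquad\text{for all }j\ge1 .
\end{equation}
For all $\lambda,\Lambda\ge1$ there is $C>0$ with the following property. Let $Q\subset Q'\subset U$ be cubes with side lengths $\ell(Q)\le1$ and $\ell(Q')\le\lambda\ell(Q)$. Let $u\in W^{1,p}(Q;\R^d)$ satisfy
\begin{equation}\label{eq:holder}
|u(x)-u(x')|\le\Lambda|x-x'|^\gamma\qquad\text{for a.e. }x,x'\in Q .
\end{equation}
Then
\begin{equation}\label{eq:jensen}
\sup_{x'\in Q'}f\Big(x',\fint_Q\nabla u\dd x\Big)\le C\fint_Q H(x,\nabla u)\dd x .
\end{equation}
\end{theorem}

For $\gamma=0$, condition~\eqref{eq:holder} only bounds the oscillation of $u$. It is essential in~\eqref{eq:jensen} that we average a gradient. To see this, take $N=2$, $p=1$, $f=(\xi_1+x_2\xi_2)^4$, and the square $Q$ of side $\ell$ centred at $0$. The field $v=\ell^{-2}\operatorname{sgn}(x_2)(-x_2,1)$ has mean $\bar v=(-\frac1{4\ell},0)$, which has the size allowed for the gradient of a bounded function. Yet $f(x,\bar v)=(4\ell)^{-4}$, while $\fint_QH(x,v)\dd x\approx\ell^{-2}$. So averaging operators are not uniformly bounded on the corresponding Musielak--Orlicz space, and the maximal function argument of~\cite{Bor} is not available.

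\medskip\noindent\textbf{Questions not addressed here.}
We do not study the regularity of minimizers, which is the other question raised in~\cite{Bor}. For systems with $p\le N$, our results cover only bounded maps. We also do not claim that (H3) is the weakest possible condition of its kind.

\medskip\noindent\textbf{Methods.}
We prove~\eqref{eq:jensen} by duality, estimating $\int_Qb\cdot\nabla u$ for constant vectors $b$. At a given energy level, we normalize the relevant convex set of gradients by its John ellipsoid, as is done for matrix weights~\cite{Go}. After this normalization, $f$ is almost a polynomial in $x$. The main step, Proposition~\ref{prop:nondeg}, shows that its directions of degeneracy cannot keep rotating with $x$. Convexity would then force $f(\cdot,\xi)$ to vanish to a higher order than its degree allows. As a result, $f$ degenerates only near an algebraic hypersurface.

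Away from this hypersurface, we split $b$ into a part controlled by the energy and a smooth part that can be integrated by parts. This step is in the spirit of Friedrichs' commutator lemma~\cite{Fr}. On the subcubes of relative size $\delta$ that meet the hypersurface, we repeat the argument at a higher energy level. They occupy a fraction $O(\delta)$ of the cube, while the level grows by roughly $\delta^{-k_j/(r_j-1)}$. The iteration converges because $r_j>k_j+1$.

The passage from Theorem~\ref{thm:jensen} to approximation uses known ideas. Inequalities of this type are standard under balance or Muckenhoupt conditions~\cite{HH,Ha,ADKO}. The reduction to bounded functions is as in~\cite{BGS}, and the reduction to H\"older functions for $p>N$ is due to~\cite{HO}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:further} contains a general approximation theorem, its consequences, and two examples. Theorem~\ref{thm:jensen} is proved in Section~\ref{sec:jensen}, and the remaining theorems in Section~\ref{sec:rest}.

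\medskip\noindent\textbf{Notation.}
Cubes are closed and have sides parallel to the axes, and $Q_0:=[0,1]^N$. We write $B_r$ for the closed ball of radius $r$ about the origin in $\R^n$. We let $0\in\N$. The norm of $C^{k,\alpha}(U)$ includes the suprema of all derivatives of order at most $k$. The letter $c$ denotes constants that depend only on $N$, $d$ and the numbers in (H1)--(H3). Any further dependence is indicated in parentheses.

\section{Further results}\label{sec:further}

\subsection{General approximation result}
Assume (H1) and define
\begin{equation}\label{eq:sym}
g(x,\xi):=f(x,\xi)+f(x,-\xi)-2f(x,0),\qquad G(x,\xi):=|\xi|^p+g(x,\xi).
\end{equation}
Both functions are convex, even, non-negative, and vanish at $\xi=0$. We have $H(x,\pm2\xi)\le cH(x,\xi)$ and $H(x,0)\le c$. Convexity therefore gives, for all $\theta\in\R$,
\begin{equation}\label{eq:doubling}
H(x,\theta\xi)\le c(\theta)H(x,\xi),\qquad
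H(x,\xi\pm\eta)\le c\big(H(x,\xi)+H(x,\eta)\big),\qquad
c^{-1}H\le1+G\le cH .
\end{equation}
Hence
\[
W(\Omega):=\{u\in W^{1,p}_0(\Omega;\R^d):\cF[u]<\infty\}
\]
is a vector space. It is an anisotropic Musielak--Orlicz--Sobolev space, with the norm
\[
\|u\|_W:=\inf\Big\{\theta>0:\int_\Omega G(x,\nabla u/\theta)\dd x\le1\Big\}.
\]

\begin{theorem}[General approximation]\label{thm:approx}
Let $f$ satisfy {\rm(H1)--(H3)} and let $u\in W(\Omega)$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $d=1$ and~\eqref{eq:range} holds for all $j\ge1$;
\item[\rm(ii)] $d\ge1$, condition~\eqref{eq:gamma} holds, and either $\gamma=0$ and $u$ is bounded, or $\gamma\in(0,1)$ and $u\in C^{0,\gamma}(\overline\Omega;\R^d)$.
\end{itemize}
Then there are $u_i\in C_c^\infty(\Omega;\R^d)$ with $\|u_i-u\|_W\to0$. Moreover, $\cF[u_0+u_i]\to\cF[u_0+u]$ for every $u_0\in W^{1,p}(\Omega;\R^d)$ of finite energy.
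\end{theorem}

By Morrey's embedding, case (ii) excludes the gap for systems when $p>N$ and $q_j\le p+(k_j+\alpha_j)p/N$. The verification of (H1)--(H3) in Section~\ref{sec:last} does not depend on $d$. So case (ii) also applies to bounded maps for every non-negative convex polynomial Lagrangian with smooth coefficients.

\subsection{Integrands without a phase structure}
Theorem~\ref{thm:general} with $f_0=f(x,0)$ and $f_1=f-f_0$ gives a result for general $(p,q)$-growth.

\begin{corollary}\label{cor:pq}
Let $d=1$, and let $f$ be $C^1$ in $\xi$ and satisfy {\rm(H1)}. Suppose that
\[
f(x,\tau\xi)\le L\big(1+\tau^pH(x,\xi)\big)\quad\text{for }\tau\in(0,1],\qquad
\|\nabla_\xi f(\cdot,\xi)\|_{C^{k,\alpha}(U)}\le L(1+|\xi|)^{q-1}.
\]
If $k<p-1$ and $p\le q\le p+(k+\alpha)\vk$, then $\cF$ has no gap in $W^{1,p}$.
\end{corollary}

\subsection{Density of smooth functions and weak solutions}

\begin{corollary}\label{cor:weak}
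Under the assumptions of Theorem~\ref{thm:main} or~\ref{thm:general}, $C_c^\infty(\Omega)$ is dense in $W(\Omega)$. If moreover $f$ is $C^1$ in $\xi$, then every distributional solution $u\in W^{1,p}(\Omega)$ of $\operatorname{div}\nabla_\xi f(x,\nabla u)=0$ with $\cF[u]<\infty$ minimizes $\cF$ in $u+W^{1,p}_0(\Omega)$.
\end{corollary}

\begin{proof}
Density is Theorem~\ref{thm:approx}(i). By convexity and~\eqref{eq:doubling}, we have $|\nabla_\xi f(x,\xi)\cdot\eta|\le c(H(x,\xi)+H(x,\eta))$. Thus $v\mapsto\int_\Omega\nabla_\xi f(x,\nabla u)\cdot\nabla v\dd x$ is a bounded functional on $W(\Omega)$. It vanishes on a dense subspace, hence everywhere, and minimality follows from convexity.
\end{proof}

\subsection{Two examples}\label{sec:examples}
The following planar examples serve only to delimit Corollary~\ref{cor:poly}.

\begin{example}[A polynomial that is not convex]
Let $f=(x\cdot\xi)^2|\xi|^4$ on the unit disc, and let $u_0=x_1$. The function $x_1/|x|\in u_0+W^{1,1}_0$ has zero energy. For $v\in u_0+C_c^\infty$, H\"older's inequality along rays gives
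\[
\cF[v]\ge\int_0^{2\pi}\!\!\int_0^1r^3|\partial_rv|^6\dd r\dd\theta\ge\Big(\frac25\Big)^5\int_0^{2\pi}|\cos\theta-v(0)|^6\dd\theta .
\]
The right-hand side is bounded below by a positive constant independent of $v$.
\end{example}

\begin{example}[A convex integrand that is polynomial only in $x$]
Let $\Omega=(-\ve,\ve)^2$ with $\ve\le\frac12$, let $w=x_1-x_2^3$, and set
\[
f=w^2\psi(\xi),\qquad
\psi(\xi):=\sup_{0<\rho\le1}\rho^{-10}\big(9\rho^2\xi_1+\xi_2-\rho^{-1/2}\big)_+\le(10|\xi|)^{21}.
\]
The function $u=\max(-1,\min(1,w/x_2^4))$ belongs to $W^{1,1}(\Omega)$ and is locally Lipschitz away from $0$. On $\{|w|<x_2^4\}$ we have $\partial_1u=x_2^{-4}$ and $\partial_2u\le-x_2^2\partial_1u$. Only $\rho\ge|x_2|/3$ contribute to $\psi(\nabla u)$ there, so $\psi(\nabla u)\le cx_2^{-12}$ and $\cF[u]\le c\ve$.

Now let $v$ be Lipschitz with $v=u$ on $\partial\Omega$. For each $a\in[2,3]$, the function $v_a(s)=v(as^3,s)$ goes from $-1$ to $1$ on $[-\ve,\ve]$. Choosing $\rho=\sqrt{a/3}\,|s|$ and changing variables, we get
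\[
\cF[v]\ge\int_2^3\!\!\int_{-\ve}^{\ve}|s|^{-1}\big(v_a'(s)-2|s|^{-1/2}\big)_+\dd s\dd a\ge\ve^{-1}\big(2-8\sqrt\ve\big).
\]
For small $\ve$, there is therefore a gap for any Lipschitz datum $u_0$ equal to $u$ on $\partial\Omega$.
\end{example}

\section{Proof of Theorem~\ref{thm:jensen}}\label{sec:jensen}

The proof has four ingredients. Lemma~\ref{lem:remez} compares $f$ on a cube with $f$ on a subcube. Lemma~\ref{lem:poly} shows that the normalized integrand is almost a polynomial in $x$. Proposition~\ref{prop:nondeg} shows that it is non-degenerate on most subcubes. Lemma~\ref{lem:step} turns this into an estimate that can be iterated.

By~\eqref{eq:doubling}, the function $g$ from~\eqref{eq:sym} satisfies (H1)--(H3) with a larger $L$, each $f_j$ being symmetrized in the same way. Also by~\eqref{eq:doubling}, it suffices to prove the theorem for $g$. So in this section we assume that
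\[
f(x,-\xi)=f(x,\xi),\qquad f(x,0)=0 .
\]
Put $s_j:=k_j+\alpha_j$, $k:=\max_jk_j$ and $q:=\max_jq_j$. Integrating (H2) along rays gives
\begin{equation}\label{eq:values}
|f_0(x,\xi)|\le L(1+|\xi|)^p,\qquad
\|f_j(\cdot,\xi)\|_{C^{k_j,\alpha_j}(U)}\le L(1+|\xi|)^{q_j}\quad(j\ge1).
\end{equation}
Assumption~\eqref{eq:gamma} will be used only through the following consequence. If $\ell\le1\le\theta$, then
\begin{equation}\label{eq:absorb}
|\xi|\le\theta\ell^{\gamma-1}\quad\Longrightarrow\quad\ell^{s_j}(1+|\xi|)^{q_j-p}\le(2\theta)^{q-p}.
\end{equation}

We begin with an inequality of Remez type.

\begin{lemma}\label{lem:remez}
Let $J\subset Q\subset U$ be cubes and let $\sigma=\ell(J)/\ell(Q)$. There is a constant $c_1$, with the same dependence as $c$, such that for all $\xi\in\R^n$ and $\tau\in(0,1]$,
\[
\sup_Qf(\cdot,\tau\xi)\le c_1\sum_{j=1}^m\sigma^{-k_j}\tau^{r_j}\sup_JH(\cdot,\xi)
+c_1\sigma^{-k}(1+|\tau\xi|)^p+c_1\sum_{j=1}^m\ell(Q)^{s_j}(1+|\tau\xi|)^{q_j}.
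\]
\end{lemma}

\begin{proof}
Let $h\in C^{k_j,\alpha_j}(U)$ have norm $\|h\|$, and let $P$ be its Taylor polynomial of degree $k_j$ at the centre of $J$. Then $|h-P|\le c\|h\|\ell(J)^{s_j}$ on $J$, and $|h-P|\le c\|h\|\ell(Q)^{s_j}$ on $Q$. Equivalence of norms on polynomials and scaling give $\sup_Q|P|\le c\sigma^{-k_j}\sup_J|P|$. Since $\sigma^{-k_j}\ell(J)^{s_j}\le\ell(Q)^{s_j}$, we obtain
\[
\sup_Q|h|\le c\sigma^{-k_j}\sup_J|h|+c\|h\|\ell(Q)^{s_j}.
\]
Apply this to $h=f_j(\cdot,\tau\xi)$, and use (H3) and~\eqref{eq:values}. Summing over $j$ and adding the bound for $f_0$ finishes the proof.
\end{proof}

We now normalize the integrand. Let $M\ge1$ be a parameter, to be chosen large. An \emph{$M$-pair} $(Q,t)$ consists of a cube $Q\subset U$ of side $\ell\le1$ and a number $t\ge M$. For such a pair define
\[
R:=\min\big\{(t/M)^{1/p},\ \ell^{\gamma-1}\big\}\ge1,\qquad
K(Q,t):=\Big\{\xi\in B_R:\ \sup_Qf(\cdot,\xi)\le t\Big\}.
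\]
The set $K=K(Q,t)$ is compact, convex and symmetric. It contains a neighbourhood of $0$, because $f(x,\xi)\le c|\xi|$ for $|\xi|\le1$. Note that
\begin{equation}\label{eq:onK}
H\le3t\ \text{ on }Q\times K,\qquad (1+|\xi|)^p\le(2\theta)^p\,t/M\ \text{ for }|\xi|\le\theta R,\ \theta\ge1 .
\end{equation}
By John's theorem there is an invertible matrix $T$ with
\[
TB_1\subset K\subset\sqrt n\,TB_1 .
\]
In particular $\|T\|\le R$. Parametrize $Q$ by $x(y)=x_Q+\ell y$, $y\in Q_0$, and set
\[
\vp(y,\eta):=t^{-1}f\big(x(y),T\eta\big).
\]
The function $\vp(y,\cdot)$ is convex and even, and $\vp(y,0)=0$. By~\eqref{eq:onK} and~\eqref{eq:doubling},
\begin{equation}\label{eq:phibound}
0\le\vp\le1\ \text{ on }Q_0\times B_1,\qquad 0\le\vp\le c(\theta)\ \text{ on }Q_0\times B_\theta .
\end{equation}

Fix a Lagrange interpolation operator $\Pi h=\sum_\nu h(y_\nu)\pi_\nu$ onto the polynomials of degree at most $k$, with finitely many nodes $y_\nu\in Q_0$. It always acts in the variable $y$. Since $\Pi$ reproduces polynomials, $\sup_{Q_0}|h-\Pi h|\le c\sup_{Q_0}|h-P|$ for every polynomial $P$ of degree at most $k$.

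\begin{lemma}\label{lem:poly}
Let $\theta\ge1$ and $y\in Q_0$. For a.e.\ $\eta\in B_\theta$ and all $\zeta\in\R^n$,
\begin{equation}\label{eq:graderr}
\big|\nabla_\eta(\vp-\Pi\vp)(y,\eta)\cdot\zeta\big|\le c(\theta)\,t^{-1}R^{p-1}|T\zeta| .
\end{equation}
Consequently, $|\vp-\Pi\vp|\le c(\theta)/M$ on $Q_0\times B_\theta$.
\end{lemma}

\begin{proof}
Let $\xi=T\eta$, so that $|\xi|\le\theta R$. We estimate the interpolation error of $y\mapsto\nabla_\xi f_j(x(y),\xi)$. For $j=0$ it involves only $y$ and the nodes, and by (H2) it is at most $c(1+|\xi|)^{p-1}$ for a.e.\ $\xi$. For $j\ge1$, comparison with the Taylor polynomial bounds it by $c\,\ell^{s_j}(1+|\xi|)^{q_j-1}$. By~\eqref{eq:absorb}, all these errors are at most $c(\theta)R^{p-1}$. This proves~\eqref{eq:graderr}. The last assertion follows because $\vp-\Pi\vp$ is locally Lipschitz in $\eta$ and vanishes at $\eta=0$, while $\|T\|\le R$ and $R^p\le t/M$.
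\end{proof}

We measure the degeneracy of $\vp$ by an averaged Hessian. Fix $\rho\in C_c^\infty(\R^n)$ supported in $B_{1/2}$, with $\rho\ge0$ and $\rho(0)>0$. Define the symmetric matrices
\[
A(y):=\int_{\R^n}\vp(y,\eta)\,D^2\rho(\eta)\dd\eta,\qquad S(y):=\Pi A(y)+R^{-2}T^{\mathsf T}T .
\]
The entries of $S$ are polynomials of degree at most $k$, with coefficients bounded by $c$.

For $\delta\in\{\frac12,\frac13,\dots\}$, the \emph{$\delta$-cells} are the $\delta^{-N}$ congruent cubes into which $Q_0$ is divided. We use a theorem of Wongkew~\cite{Wo}. If $Z$ is the zero set of a non-zero polynomial of degree at most $D$ on $\R^N$, then for $0<r\le\sqrt N$ the $r$-neighbourhood of $Z\cap Q_0$ has volume at most $c(N,D)\,r$. Hence there is $C_0=C_0(N,n,k)$ such that
\begin{equation}\label{eq:wongkew}
\text{a non-zero polynomial of degree at most $nk$ has zeros in at most $C_0\delta^{1-N}$ of the $\delta$-cells.}
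\end{equation}
It is important that the constant $C_0$ in the next statement does not depend on $\delta$.

\begin{proposition}\label{prop:nondeg}
For every $\delta$ there are $M_0\ge1$ and $\ve>0$ with the following property. For every $M\ge M_0$ and every $M$-pair, the inequality $S\ge\ve\,\mathrm{Id}$ holds throughout all but at most $C_0\delta^{1-N}$ of the $\delta$-cells.
\end{proposition}

\begin{proof}
Suppose that this fails for some $\delta$. Then there are $M_i\to\infty$ and $M_i$-pairs $(Q_i,t_i)$ such that $S_i\ge\frac1i\mathrm{Id}$ is violated in more than $C_0\delta^{1-N}$ cells. The index $i$ marks the objects associated with these pairs.

\smallskip\noindent\textbf{Step 1: The limit integrand.}
By~\eqref{eq:phibound} and convexity, along a subsequence $\vp_i(y_\nu,\cdot)$ converges locally uniformly for each node $y_\nu$. By Lemma~\ref{lem:poly}, both $\Pi\vp_i$ and $\vp_i$ then converge, uniformly on each set $Q_0\times B_\theta$, to a function $\vp_\infty$. This function is a polynomial of degree at most $k$ in $y$. It is convex, even and non-negative in $\eta$, and it vanishes at $\eta=0$. We may also assume that $R_i^{-2}T_i^{\mathsf T}T_i\to E\ge0$. Then, uniformly on $Q_0$,
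\[
S_i\to S_\infty:=A_\infty+E,\qquad A_\infty(y):=\int_{\R^n}\vp_\infty(y,\eta)\,D^2\rho(\eta)\dd\eta .
\]
We claim that
\begin{itemize}
\item[(a)] $\vp_\infty(y,2\eta)\le L\,\vp_\infty(y,\eta)$;
\item[(b)] $\sup_{Q_0}\vp_\infty(\cdot,\sigma\eta)\le c_1m\,\sigma\sup_I\vp_\infty(\cdot,\eta)$ for every cube $I\subset Q_0$ of side $\sigma$;
\item[(c)] $E\zeta\cdot\zeta+\sup_{Q_0}\vp_\infty(\cdot,\zeta)\ge1$ whenever $|\zeta|=2\sqrt n$.
\end{itemize}
For fixed $\eta$, estimates~\eqref{eq:onK} and~\eqref{eq:absorb} show that
\[
t_i^{-1}(1+|T_i\eta|)^p\to0,\qquad t_i^{-1}\ell(Q_i)^{s_j}(1+|T_i\eta|)^{q_j}\to0 .
\]
Thus (a) follows from (H1). Likewise, (b) follows from Lemma~\ref{lem:remez} with $\tau=\sigma$, because $\sigma^{r_j-k_j}\le\sigma$. If $|\zeta|=2\sqrt n$, then $T_i\zeta\notin K(Q_i,t_i)$. So either $|T_i\zeta|>R_i$ or $\sup_{Q_0}\vp_i(\cdot,\zeta)>1$, and (c) follows.

\smallskip\noindent\textbf{Step 2: The kernel of $S_\infty$.}
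The number $A_\infty(y)\zeta\cdot\zeta$ is the integral of $\rho$ against the non-negative measure $\partial_\zeta^2\vp_\infty(y,\cdot)$. In particular $A_\infty(y)\ge0$. Suppose that $S_\infty(y)\zeta=0$. Then $E\zeta\cdot\zeta=0$, and this measure vanishes near the origin. Hence the continuous function $\vp_\infty(y,\cdot)$ is affine in the direction $\zeta$ near the origin. It is even and vanishes at $0$, so $\vp_\infty(y,s\zeta)=0$ for small $|s|$. By (a), this holds for all $s$. Thus
\begin{equation}\label{eq:kernel}
S_\infty(y)\zeta=0\quad\Longrightarrow\quad E\zeta\cdot\zeta=0\ \text{ and }\ \vp_\infty(y,s\zeta)=0\ \text{ for all }s\in\R .
\end{equation}

\smallskip\noindent\textbf{Step 3: $\det S_\infty$ does not vanish identically.}
Suppose that it does. Choose an interior point $y_0$ of $Q_0$ at which the rank of $S_\infty$ is maximal among interior points. Near $y_0$ the rank is constant and less than $n$. So there is a smooth map $\zeta(\cdot)$ near $y_0$ with $S_\infty(y)\zeta(y)=0$ and $|\zeta(y)|=2\sqrt n$. Let $\zeta_0=\zeta(y_0)$, and let $I$ be the cube of small side $\sigma$ centred at $y_0$. For $y\in I$, convexity, \eqref{eq:kernel} and~\eqref{eq:phibound} give
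\[
\vp_\infty\Big(y,\frac{\zeta_0}\sigma\Big)\le\frac12\vp_\infty\Big(y,\frac{2\zeta(y)}\sigma\Big)+\frac12\vp_\infty\Big(y,\frac{2(\zeta_0-\zeta(y))}\sigma\Big)\le C',
\]
where $C'$ does not depend on $\sigma$. By (c), \eqref{eq:kernel}, and (b) with $\eta=\zeta_0/\sigma$, we get
\[
1\le\sup_{Q_0}\vp_\infty(\cdot,\zeta_0)\le c_1mC'\sigma .
\]
This is false for small $\sigma$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
The polynomial $\det S_\infty$ is non-zero and has degree at most $nk$. By~\eqref{eq:wongkew}, it has zeros in at most $C_0\delta^{1-N}$ cells. On the union of the remaining cells, which is compact, $S_\infty$ is positive definite. Hence $S_i\ge\frac1i\mathrm{Id}$ there for large $i$, which contradicts the choice of the pairs.
\end{proof}

We now fix the parameters. By (H3) there is $\vartheta\in(0,1)$ with $\vartheta(r_j-1)>k_j$ for all $j$. Choose $\delta$ so small that $\tau:=\delta^\vartheta$ satisfies
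\begin{equation}\label{eq:delta}
C_0\delta\le\frac\tau2,\qquad 3c_1\sum_{j=1}^m\delta^{-k_j}\tau^{r_j-1}\le\frac12 .
\end{equation}
Let $M_0$ and $\ve$ be given by Proposition~\ref{prop:nondeg}, and choose $M\ge M_0$ so large that
\begin{equation}\label{eq:M}
2^pc_1\big(\delta^{-k}+m(2/\delta)^{q-p}\big)\le\frac M2 .
\end{equation}
We call $b\in\R^n$ \emph{admissible} for an $M$-pair $(Q,t)$ if $b\cdot\xi\le t$ for all $\xi\in K(Q,t)$.

\begin{lemma}\label{lem:step}
There is a constant $C_1=C_1(\Lambda,\delta,\ve,M)$ with the following property. Let $b$ be admissible for an $M$-pair $(Q,t)$, and let $u\in W^{1,p}(Q;\R^d)$ satisfy~\eqref{eq:holder}. Then there are a finite family $\cB$ of non-overlapping subcubes of $Q$ and a vector $b'$ with $|b'|\le|b|$ such that
\begin{itemize}
\item[\rm(i)] $\sum_{J\in\cB}|J|\le\frac\tau2|Q|$;
\item[\rm(ii)] $b'$ is admissible for $(J,t/\tau)$ for every $J\in\cB$;
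\item[\rm(iii)] $\displaystyle\int_Qb\cdot\nabla u\dd x\le C_1\Big(t|Q|+\int_{Q\setminus\bigcup\cB}H(x,\nabla u)\dd x\Big)+\sum_{J\in\cB}\int_Jb'\cdot\nabla u\dd x$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide $Q$ into the cubes $J=x(I)$, where $I$ runs over the $\delta$-cells. Call $J$ \emph{good} if $S\ge\ve\,\mathrm{Id}$ on $I$, and let $\cB$ consist of the other cubes. Then (i) follows from Proposition~\ref{prop:nondeg} and~\eqref{eq:delta}.

The gradient structure is used only through the following estimate. For each $J$ and each $w\in C^1(J;\R^n)$,
\begin{equation}\label{eq:parts}
|w|+\ell|\nabla w|\le t\ell^{1-\gamma}\ \text{ on }J\quad\Longrightarrow\quad\Big|\int_Jw\cdot\nabla u\dd x\Big|\le c\Lambda t|Q| .
\end{equation}
Indeed, after subtracting a constant we have $|u|\le c\Lambda\ell^\gamma$ in $J$, and the same bound holds for the trace on $\partial J$. Then~\eqref{eq:parts} follows from the divergence theorem.

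\smallskip\noindent\textbf{Step 1: Good cubes.}
Let $J=x(I)$ be good. Since $TB_1\subset K(Q,t)$, the vector $\hat b:=t^{-1}T^{\mathsf T}b$ satisfies $|\hat b|\le1$. Put $z(y):=S(y)^{-1}\hat b$ for $y\in I$. Then $|z|+|\nabla z|\le c(\ve)$ on $I$. For $x=x(y)$ and $\zeta=T^{-1}\nabla u(x)$ we have $b\cdot\nabla u=t\,\hat b\cdot\zeta=t\,Sz\cdot\zeta$, that is,
\begin{equation}\label{eq:split}
b\cdot\nabla u=t\,Az\cdot\zeta-t\,(A-\Pi A)z\cdot\zeta+w\cdot\nabla u,\qquad w(x):=tR^{-2}Tz(y).
\end{equation}

Consider the first term. Integration by parts in $\eta$ gives
\[
A(y)z\cdot\zeta=-\int_{B_{1/2}}\big(\nabla_\eta\vp(y,\eta)\cdot\zeta\big)\big(\nabla\rho(\eta)\cdot z\big)\dd\eta .
\]
Since $\vp(y,\cdot)$ is convex, even and non-negative,
\[
\nabla_\eta\vp(y,\eta)\cdot(\pm\zeta-\eta)\le\vp(y,\zeta),\qquad
\nabla_\eta\vp(y,\eta)\cdot\eta\le\vp(y,2\eta)\le1
\]
for a.e.\ $\eta\in B_{1/2}$. Adding these inequalities gives $|\nabla_\eta\vp(y,\eta)\cdot\zeta|\le1+\vp(y,\zeta)$. Therefore
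\[
|t\,Az\cdot\zeta|\le c(\ve)\big(t+f(x,\nabla u)\big).
\]

For the second term, the same integration by parts and~\eqref{eq:graderr} give
\[
|t\,(A-\Pi A)z\cdot\zeta|\le c(\ve)R^{p-1}|\nabla u|\le c(\ve)\big(t+|\nabla u|^p\big).
\]

For the third term, note that $|w|+\ell|\nabla w|\le c(\ve)t/R$. If $R=\ell^{\gamma-1}$, we apply~\eqref{eq:parts}. Otherwise $R^p=t/M$, and
\[
|w\cdot\nabla u|\le c(\ve)\,t\big(1+R^{-p}|\nabla u|^p\big)=c(\ve)\big(t+M|\nabla u|^p\big).
\]
In both cases, integrating~\eqref{eq:split} yields
\begin{equation}\label{eq:good}
\int_Jb\cdot\nabla u\dd x\le c(\Lambda,\ve,M)\Big(t|Q|+\int_JH(x,\nabla u)\dd x\Big).
\end{equation}

\smallskip\noindent\textbf{Step 2: The vector $b'$.}
Let
\[
K^+:=\Big\{\xi:\ M|\xi|^p\le t,\ \sup_Qf(\cdot,\xi)\le t\Big\},\qquad\text{so that}\qquad K(Q,t)=K^+\cap B_{\ell^{\gamma-1}} .
\]
The polar of an intersection of two symmetric convex bodies is the convex hull of their polars. Hence
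\[
b\in t\,K(Q,t)^\circ\subset t\,(K^+)^\circ+B_{t\ell^{1-\gamma}} .
\]
Let $b'$ be the point of $t(K^+)^\circ$ nearest to $b$. Then $|b-b'|\le t\ell^{1-\gamma}$. Also $|b'|\le|b|$, because $t(K^+)^\circ$ is closed, convex and contains $0$. By~\eqref{eq:parts}, for $J\in\cB$,
\[
\int_Jb\cdot\nabla u\dd x\le c\Lambda t|Q|+\int_Jb'\cdot\nabla u\dd x .
\]
Summing this over $\cB$, and~\eqref{eq:good} over the good cubes, proves (iii). Here we use that there are $\delta^{-N}$ cubes in total.

\smallskip\noindent\textbf{Step 3: Admissibility of $b'$.}
Let $J\in\cB$ and $\xi\in K(J,t/\tau)$. Then
\[
\sup_JH(\cdot,\xi)\le3t/\tau,\qquad M|\tau\xi|^p\le t,\qquad|\tau\xi|\le\delta^{-1}\ell^{\gamma-1}.
\]
We apply Lemma~\ref{lem:remez} with $\sigma=\delta$, together with~\eqref{eq:absorb}, \eqref{eq:delta} and~\eqref{eq:M}. This gives
\[
\sup_Qf(\cdot,\tau\xi)\le3c_1t\sum_{j=1}^m\delta^{-k_j}\tau^{r_j-1}+c_1\big(\delta^{-k}+m(2/\delta)^{q-p}\big)\frac{2^pt}M\le t .
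\]
Hence $\tau\xi\in K^+$, and so $b'\cdot\xi\le t/\tau$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jensen}]
We may assume that $t:=M\fint_QH(x,\nabla u)\dd x$ is finite. Since $H\ge1$, $(Q,t)$ is an $M$-pair. Let $b$ be admissible for it. Apply Lemma~\ref{lem:step}, then apply it again in every cube of $\cB$ with the level $t/\tau$ and the vector $b'$, and continue.

After $i$ steps we have a family $\cB_i$ of non-overlapping cubes of total measure at most $(\tau/2)^i|Q|$. Each carries the level $\tau^{-i}t$ and an admissible vector of length at most $|b|$. The terms of the form ``level times volume'' in generation $i$ therefore add up to at most $2^{-i}t|Q|$. The sets over which $H(x,\nabla u)$ is integrated in different applications of the lemma do not overlap. Hence
\[
\int_Qb\cdot\nabla u\dd x\le C_1\Big(2t|Q|+\int_QH(x,\nabla u)\dd x\Big)+|b|\int_{\bigcup\cB_i}|\nabla u|\dd x .
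\]
The last term tends to zero as $i\to\infty$. So $b\cdot\fint_Q\nabla u\dd x\le3C_1t$ for every admissible $b$. By the bipolar theorem,
\[
\xi_0:=\frac1{3C_1}\fint_Q\nabla u\dd x\in K(Q,t).
\]
Apply Lemma~\ref{lem:remez} to the cubes $Q\subset Q'$, with the parameter $\tau$ of that lemma equal to $1$. Together with~\eqref{eq:onK} and~\eqref{eq:absorb}, this gives $\sup_{Q'}H(\cdot,\xi_0)\le c(\lambda)t$. Now~\eqref{eq:jensen} follows from~\eqref{eq:doubling} and the choice of $t$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:approx}}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:approx}}
We first record how convergence in $W(\Omega)$ is checked and used.

\begin{lemma}\label{lem:conv}
Let $v_i,v\in W(\Omega)$.
\begin{itemize}
\item[\rm(a)] If $\nabla v_i\to\nabla v$ in measure and $\{H(\cdot,\nabla v_i)\}_i$ is equiintegrable, then $\|v_i-v\|_W\to0$.
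\item[\rm(b)] If $\|v_i-v\|_W\to0$, then $\cF[u_0+v_i]\to\cF[u_0+v]$ for every $u_0\in W^{1,p}(\Omega;\R^d)$ of finite energy.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each $\theta>0$, the functions $G(\cdot,(\nabla v_i-\nabla v)/\theta)$ tend to zero in measure. They are equiintegrable by~\eqref{eq:doubling}. By Vitali's theorem, their integrals tend to zero.

(b) By convexity, $G(\cdot,\nabla v_i-\nabla v)\to0$ in $L^1(\Omega)$. In particular $\nabla v_i\to\nabla v$ in $L^p$. By~\eqref{eq:doubling},
\[
f(x,\nabla u_0+\nabla v_i)\le c\big(H(x,\nabla u_0)+H(x,\nabla v)+G(x,\nabla v_i-\nabla v)\big),
\]
and Vitali's theorem applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $X$ be the closure of $C_c^\infty(\Omega;\R^d)$ in $W(\Omega)$. By Lemma~\ref{lem:conv}(b), it suffices to show that $u\in X$. Since $H(x,\xi)\le c(1+|\xi|)^q$, mollification and Lemma~\ref{lem:conv}(a) show that $X$ contains all Lipschitz maps with compact support in $\Omega$.

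\smallskip\noindent\textbf{Case (ii).}
Extend $u$ by zero. The extension is bounded, belongs to $W^{1,p}(\R^N;\R^d)$, and satisfies~\eqref{eq:holder} on $\R^N$ for some $\Lambda$. If $\chi\in C_c^\infty(\R^N)$, then $v=\chi u$ has the same properties. It has finite energy by~\eqref{eq:doubling}, because $u\otimes\nabla\chi$ is bounded. By a partition of unity, it is enough to show that $v\in X$ when $\supp v$ lies in $\Omega$ or in a small neighbourhood of a boundary point.

Since $\Omega$ is Lipschitz, in either case there is $e\in\R^N$ such that
\[
\supp v+h(e+Q_0)\subset\Omega\qquad\text{for all small }h>0 .
\]
Near the boundary, it suffices to place $e+Q_0$ inside an open cone of inward directions. Define
\[
v_h(x):=\fint_{Q_h(x)}v\dd y,\qquad Q_h(x):=x-h(e+Q_0).
\]
Then $v_h$ is Lipschitz with compact support in $\Omega$, so $v_h\in X$. Moreover, $\nabla v_h(x)=\fint_{Q_h(x)}\nabla v\dd y$, and $\nabla v_h\to\nabla v$ in $L^p$.

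For $x\in\Omega$ and small $h$, the point $x$ and the cube $Q_h(x)$ lie in a cube $Q'\subset U$ of side $\lambda h$, where $\lambda$ depends only on $e$. Theorem~\ref{thm:jensen} and the usual Jensen inequality for $|\cdot|^p$ give
\[
H(x,\nabla v_h(x))\le(C+1)\fint_{Q_h(x)}H(y,\nabla v(y))\dd y .
\]
The right-hand side converges in $L^1(\Omega)$ as $h\to0$. So the left-hand side is equiintegrable along any sequence $h\to0$, and $v\in X$ by Lemma~\ref{lem:conv}(a).

\smallskip\noindent\textbf{Case (i).}
Let $E_i\subset\R$ be increasing Borel sets whose union is $\R$, and set
\[
u_i:=\Phi_i(u),\qquad\Phi_i(s):=\int_0^s\mathbf 1_{E_i}(r)\dd r .
\]
By the chain rule, $u_i\in W^{1,p}_0(\Omega)$ and $\nabla u_i=\mathbf 1_{E_i}(u)\nabla u$. Thus $u_i\to u$ in $W(\Omega)$ by Lemma~\ref{lem:conv}(a). It remains to choose $E_i$ so that case (ii) applies to each $u_i$.

If $p\le N$, take $E_i=[-i,i]$. Then $u_i$ is bounded, and~\eqref{eq:range} is~\eqref{eq:gamma} with $\gamma=0$.

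If $p>N$, we use the flattening idea of~\cite{HO}, and include a short argument. The function $u$, extended by zero, is continuous. The finite measure $E\mapsto\int_{u^{-1}(E)}|\nabla u|^p\dd x$ on $\R$ is absolutely continuous, because $\nabla u=0$ a.e.\ on the preimage of a null set. Let $\mu$ be a finite-valued Borel density of this measure, and take $E_i=\{\mu\le i\}$. For every cube $Q$ the set $u(Q)$ is an interval, so
\[
\int_Q|\nabla u_i|^p\dd x\le\int_{u(Q)\cap E_i}\mu\dd s\le i\,|u(Q)\cap E_i|=i\osc_Qu_i .
\]
Morrey's inequality gives $(\osc_Qu_i)^p\le c\,i\,\ell(Q)^{p-N}\osc_Qu_i$. Hence $u_i\in C^{0,\gamma}$ with $\gamma=\frac{p-N}{p-1}$. For this exponent $1-\gamma=1/\vk$, so~\eqref{eq:range} is again~\eqref{eq:gamma}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $u_0\in W^{1,p}(\Omega)$ and $u\in u_0+W^{1,p}_0(\Omega)$ have finite energy. By~\eqref{eq:doubling}, $u-u_0\in W(\Omega)$. Theorem~\ref{thm:approx}(i) provides $v_i\in C_c^\infty(\Omega)$ with $\cF[u_0+v_i]\to\cF[u]$. So the right-hand side of~\eqref{eq:nogap} is at most the left-hand side. The opposite inequality is trivial.
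\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify (H1)--(H3) on an open set $U'$ with $\Omega\Subset U'\Subset U$. The first observation is familiar for convex polynomials, cf.~\cite{BNW}. The functions $1,\tau^{q_1},\dots,\tau^{q_m}$ are linearly independent on $[0,1]$, and all norms on their span are equivalent. The function $\tau\mapsto f(x,\tau\xi)$ lies in this span and is convex and non-negative. Therefore
\begin{equation}\label{eq:phases}
\sum_{j=1}^m|f_j(x,\xi)|\le c\sup_{0\le\tau\le1}f(x,\tau\xi)\le c\big(f(x,0)+f(x,\xi)\big)\le cH(x,\xi).
\end{equation}
Since $|f_j(x,\pm2\xi)|=2^{q_j}|f_j(x,\xi)|$, condition (H1) follows.

We collect $f(x,0)$ and all terms with $q_j\le p$ into $f_0$, which then satisfies (H2). Now let $q_j>p$, and write
\[
\frac{q_j-p}{\vk}=k_j'+\alpha_j',\qquad k_j'\in\N,\quad\alpha_j'\in(0,1].
\]
By~\eqref{eq:range} we have $k_j'+\alpha_j'\le k_j+\alpha_j$, so restriction maps $C^{k_j,\alpha_j}(U)$ boundedly into $C^{k_j',\alpha_j'}(U')$. Since $q_j>1$, the function $f_j(x,\cdot)$ is $C^1$ on the whole space. By homogeneity, (H2) holds with $k_j',\alpha_j'$ in place of $k_j,\alpha_j$, and~\eqref{eq:range} holds for these numbers with equality.

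Finally, \eqref{eq:phases} gives $|f_j(x,\tau\xi)|\le c\,\tau^{q_j}H(x,\xi)$, and
\[
k_j'<\frac{q_j-p}\vk\le q_j-1 .
\]
So (H3) holds with $r_j=q_j$, and Theorem~\ref{thm:general} applies.
\end{proof}

\end{document}
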